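\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\Ev}{\mathsf{Eve}}
\newcommand{\Ad}{\mathsf{Adam}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\Tn}[1]{\mathsf{T}_{#1}}
\newcommand{\Pn}[1]{\mathsf{P}_{#1}}
\newcommand{\Sn}[1]{\mathsf{S}_{#1}}
\newcommand{\Attr}{\mathsf{Attr}}
\newcommand{\first}{\mathsf{First}}
\newcommand{\genreach}{\mathsf{GenReach}}
\newcommand{\maxgr}{\mathsf{MaxGenReach}}
\newcommand{\maxgrp}{\mathsf{MaxGenReachPromise}}
\newcommand{\PSPACE}{\textup{PSPACE}}
\newcommand{\PTIME}{\textup{PTIME}}
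\newcommand{\NP}{\textup{NP}}
\newcommand{\coNP}{\textup{coNP}}
\newcommand{\problem}[1]{\begin{center}\fbox{\parbox{0.92\linewidth}{#1}}\end{center}}

\title{One Triple Suffices:\\ A Dichotomy for Generalised Reachability Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a generalised reachability game, $\Ev$ has to visit every member of a family of target sets, and $\Ad$ tries to stop her. Deciding the winner is known to be \PSPACE-complete when there are arbitrarily many target sets of size three. We prove that one such set is enough: the problem is \PSPACE-complete when a single target set has three elements and all the others have two.

We then show that this is the only source of hardness. Take any class of target families that is closed under deleting and shrinking target sets. The problem is \PSPACE-complete if the class contains a triple together with arbitrarily many pairs, all disjoint, and it is in \PTIME{} otherwise. The same condition separates exponential from polynomial memory for $\Ad$.

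We also classify the problem of maximising the number of visited target sets. For every such class it is in \PTIME, \coNP-complete or \PSPACE-complete. With target sets of size two it is \PSPACE-complete as soon as $\Ev$ is allowed to miss one of them.
\end{abstract}

\section{Introduction}

Games on graphs model a system that must meet a specification whatever its environment does. Two players, $\Ev$ and $\Ad$, move a token along the edges of a finite graph, and the specification says which of the resulting paths $\Ev$ wins. In a \emph{generalised reachability game} she is given a family of target sets and must visit each of them, in any order.

With one target set these games can be solved in linear time, and with many they are \PSPACE-complete~\cite{AL04,FH10}. Fijalkow and Horn~\cite{FH10} and Bose et al.~\cite{BHP25,BFH26} therefore asked which restrictions on the target sets make them tractable. They showed that hardness persists for target sets of size three, by a translation of quantified Boolean formulas that spends one triple on every clause. They also gave a polynomial-time algorithm for games in which all but a bounded number of target sets are singletons. They left open the range in between, where there are many pairs and few larger sets or none.

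This paper determines the boundary of tractability. It lies much lower than the known reduction suggests, and a single family of obstructions describes it.

\paragraph{Our Contributions.}
Let $\Sn{n}$ be a family of $n$ distinct singletons and $\Pn{n}$ a family of $n$ disjoint pairs. Let $\Tn{n}$ consist of one triple and $n$ pairs, all disjoint. We consider classes $\C$ of target families that are \emph{downward closed}, that is, closed under deleting and shrinking target sets. Upper bounds on the sizes of target sets, or on the number of large ones, define such classes. So do many restrictions on how the sets overlap.

\begin{itemize}
\item[--] Our main result is that deciding the winner is \PSPACE-complete for the families $\Tn{n}$, even on acyclic arenas (Theorem~\ref{thm:hard}). So if the singletons in the fixed-parameter algorithm of~\cite{BHP25,BFH26} are replaced by pairs, the problem is \PSPACE-hard already for parameter value one.

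\item[--] We prove a dichotomy (Theorem~\ref{thm:dichotomy}). If $\C$ contains every $\Tn{n}$, the problem is \PSPACE-complete, and otherwise it is in \PTIME. The upper bound must cover two kinds of families. The first have only sets of size at most two; this case is left open in~\cite{FH10,BFH26}, and we include a short proof. The second, which we call \emph{thin}, can have arbitrarily many large sets and need a separate algorithm.

\item[--] We show that $\Ad$ needs exponential memory on the hard side of the dichotomy and polynomial memory on the tractable side (Theorem~\ref{thm:memory}).

\item[--] We prove a trichotomy for maximising the number of visited target sets (Theorem~\ref{thm:max}). In particular, for pairs it is \PSPACE-complete to decide whether $\Ev$ can visit all target sets but one. We also treat the variant in which she names her targets in advance (Theorem~\ref{thm:promise}).
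\end{itemize}
Figure~\ref{fig:table} collects these results.

\begin{figure}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|c|}
\hline
$\C$ contains & $\genreach$ & Memory of $\Ad$ & $\maxgr$ & Promise variant\\
\hline
all $\Tn{n}$ & \PSPACE-c. & exponential & \PSPACE-c. & \PSPACE-c.\\
\hline
all $\Pn{n}$, not all $\Tn{n}$ & \PTIME & polynomial & \PSPACE-c. & \NP-c.\\
\hline
all $\Sn{n}$, not all $\Pn{n}$ & \PTIME & polynomial & \coNP-c. & in \NP\\
\hline
not all $\Sn{n}$ & \PTIME & polynomial & \PTIME & \PTIME\\
\hline
\end{tabular}
\caption{The results for a downward closed class $\C$ (``c.'' stands for complete). The memory column refers to $\genreach$.}
\label{fig:table}
\end{figure}

\paragraph{Related Work.}
The three decision problems, and the use of target size as a parameter, come from~\cite{FH10,BHP25,BFH26}. Neider~\cite{Nei26} recently showed that $\Ad$ may need six memory states when all target sets are pairs. Maximising the number of visited targets was also studied by Chatterjee, de Alfaro and Majumdar~\cite{CAM13} and by Kupferman and Shenwald~\cite{KS24}. Wang, Schewe and Wu~\cite{WSW15} showed that it is \coNP-complete when the targets are the individual vertices of the arena. The \coNP{} upper bound in Theorem~\ref{thm:max} extends theirs.

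Quantified formulas behave differently from games. Quantified 2-CNF is in \PTIME~\cite{APT79}, and Eriksson et al.~\cite{ELO26b} show that it stays tractable when a bounded number of clauses of bounded size is added. Theorem~\ref{thm:hard} therefore has to use a feature of arenas that a quantifier prefix lacks: a choice can be handed to $\Ad$ conditionally, and handing it over can cancel an earlier obligation. In another paper, Eriksson et al.~\cite{ELO26a} prove \PSPACE-hardness for formulas with backdoors of constant size. Our reduction resembles theirs in compressing a wide disjunction to constant width, but the mechanism is different. Our algorithms use a game version of resolution, in the spirit of Krom's procedure for 2-CNF~\cite{Kro67}.

\section{Preliminaries}

An \emph{arena} is a finite directed graph with vertex set $V$, in which every vertex has a successor and belongs to either $\Ev$ or $\Ad$. The owner of the current vertex chooses the next one, which produces an infinite \emph{play}. A \emph{history} is a finite prefix of a play, and a \emph{strategy} chooses a move after each history ending in a vertex of its player. An arena is \emph{acyclic} if its only cycles are loops at vertices with no other successor.

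A \emph{target family} $\F$ is a finite list of non-empty sets, possibly with repetitions. A \emph{game} consists of an arena, a start vertex $s$, and a target family of subsets of $V$. A play \emph{visits} a set if it contains one of its vertices, and \emph{misses} it otherwise. All objectives of $\Ev$ in this paper become reachability objectives once the set of visited vertices is recorded. Hence one of the two players always has a winning strategy.

\problem{$\genreach$: Can $\Ev$ ensure that the play from $s$ visits every member of $\F$?\\[4pt]
$\maxgr$: Given also $\theta\in\mathbb N$, can $\Ev$ ensure that it visits at least $\theta$ members of $\F$?\\[4pt]
$\maxgrp$: Given also $\theta\in\mathbb N$, are there $\theta$ members of $\F$ such that $\Ev$ can ensure that it visits all of them?}

A class $\C$ of target families is \emph{downward closed} if it is closed under renaming vertices, reordering the list, deleting a member, and replacing a member by a non-empty subset. We write $\genreach(\C)$ for the restriction to games with $\F\in\C$, and similarly for the other two problems. The arena is never restricted. We use the following known results.

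\begin{fact}[\cite{BFH26}]\label{fact:known}
All three problems are in \PSPACE. The problem $\maxgr$ is \coNP-hard when all target sets are singletons, and $\maxgrp$ is \NP-hard when all target sets have size two.
\end{fact}

\paragraph{Splitting vertices.}
We can replace a vertex $v$ by a path of copies. The edges into $v$ enter the first copy, and the last copy inherits the owner and the outgoing edges of $v$. A play then visits all copies of $v$ or none. By giving each occurrence of $v$ in a target set its own copy, we make the target sets disjoint without changing their sizes. By using two copies, we can also turn a singleton into a pair. This standard construction has linear size and does not change which target sets a play visits.

\paragraph{Attractors.}
For $Z\subseteq V$, let $\Attr(Z)$ be the set of vertices from which $\Ev$ can force a visit to $Z$. It can be computed in linear time. We have $Z\subseteq\Attr(Z)$, and $Z'\subseteq\Attr(Z)$ implies $\Attr(Z')\subseteq\Attr(Z)$. From a vertex outside $\Attr(Z)$, $\Ev$ has no move into $\Attr(Z)$, and $\Ad$ has a move that stays outside it.

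\section{Solving Generalised Reachability Games}

We first prove hardness for the families $\Tn{n}$. We then give two algorithms, and show that together they cover every class to which the hardness result does not apply.

\subsection{Hardness with a Single Triple}

\begin{thm}\label{thm:hard}
$\genreach$ is \PSPACE-complete even when one target set has size three, all others have size two, the target sets are pairwise disjoint, and the arena is acyclic.
\end{thm}

The proof uses an intermediate model, which we call switch networks. The triple gives a network one disjunction of width three. We show that nine switches, built from pairs alone, increase the width of a disjunction by one. Repeating this step gives a disjunction wide enough to encode a whole formula.

\subsubsection{Switch Networks}

A \emph{network} has a set of \emph{signals}, and some sets of signals are \emph{safe}. The empty network has three signals $z_1,z_2,z_3$, and every set except $\{z_1,z_2,z_3\}$ is safe.

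Given a network $\net$ and two sets $L,R$ of its signals, we can put a \emph{switch} in front of $\net$. This adds two new signals, the \emph{bias} $b$ and the \emph{control} $c$ of the switch. Let $S'$ be a set of signals of the new network, and let $S=S'\setminus\{b,c\}$. Then $S'$ is safe if one of the following holds:
\begin{itemize}
\item[--] $c\in S'$, and both $S\cup L$ and $S\cup R$ are safe in $\net$;
\item[--] $c\notin S'$, $b\in S'$, and $S\cup L$ is safe in $\net$;
\item[--] $b,c\notin S'$, and at least one of $S\cup L$ and $S\cup R$ is safe in $\net$.
\end{itemize}
By induction, every subset of a safe set is safe. A \emph{clause} is an unsafe set all of whose proper subsets are safe.

The definition describes a game. Some signals are \emph{raised} at the start, and the switches are processed from front to back. A switch either goes left and raises the signals in $L$, or goes right and raises those in $R$. If its control is raised, $\Ad$ chooses the direction. Otherwise it goes left if its bias is raised, and $\Ev$ chooses if it is not. The initial set is safe when $\Ev$ can prevent $z_1,z_2,z_3$ from all being raised. The important feature is that control overrides bias: when $\Ad$ sends a switch right, its bias has no effect.

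\begin{figure}[t]
\centering
\begin{tikzpicture}[thick,>=stealth,
  eve/.style={circle,draw,fill=gray!10,minimum size=9mm,inner sep=0pt},
  adam/.style={rectangle,draw,fill=gray!10,minimum size=8mm}]
\node[eve] (a) at (0,0) {$a_i$};
\node[eve] (b) at (2,0) {$b_i$};
\node[adam] (c) at (4,0) {$c_i$};
\node[eve] (l) at (6,1.2) {$\ell_i$};
\node[eve] (r) at (6,-1.2) {$r_i$};
\node[eve] (n) at (8,0) {$a_{i+1}$};
\path[->] (a) edge (b) (b) edge (c) (c) edge (l) (c) edge (r)
  (a) edge[bend left=28] (l) (b) edge[bend left=16] (l)
  (a) edge[bend right=22] (r) (l) edge (n) (r) edge (n);
\end{tikzpicture}
\caption{The arena of one switch. Only $c_i$ belongs to $\Ad$.}
\label{fig:switch}
\end{figure}

\begin{lem}\label{lem:arena}
From a network and a set $S$ of its signals, one can construct in polynomial time a game of linear size that $\Ev$ wins if and only if $S$ is safe. Its arena is acyclic, and its target family is $\Tn{n}$ for some $n$.
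\end{lem}

\begin{proof}
Number the switches $1,\dots,N$ from front to back. Let switch $i$ have bias $b_i$, control $c_i$ and sides $L_i,R_i$. We represent it by the arena in Figure~\ref{fig:switch}, whose edges are
\[
a_i\to \ell_i,\ r_i,\ b_i;\qquad b_i\to\ell_i,\ c_i;\qquad c_i\to\ell_i,\ r_i;\qquad \ell_i,\ r_i\to a_{i+1}.
\]
For $j=1,2,3$ we add edges from $a_{N+j}$ to $z_j$ and to a new vertex $t_j$, and from both of these to $a_{N+j+1}$. We put a loop on $a_{N+4}$. The start vertex is $a_1$, and $\Ad$ owns only the vertices $c_i$. Every signal is now a vertex. The target sets are
\[
\{x\}\ \text{ for } x\in S,\qquad \{r_i,x\}\ \text{ for } x\in L_i,\qquad \{\ell_i,x\}\ \text{ for } x\in R_i,\qquad\text{and}\quad \{t_1,t_2,t_3\}.
\]
A play visits exactly one of $\ell_i$ and $r_i$. We say that it raises the signals in $L_i$ in the first case and those in $R_i$ in the second, in addition to those in $S$. Then $\Ev$ wins a play exactly when it visits every raised signal and some $t_j$.

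We prove the following statement by downward induction on $i\le N+1$.
\begin{quote}
$(*)$ Suppose that a history ends in $a_i$ and has visited all raised signals of the switches $1,\dots,i-1$. Then $\Ev$ wins from this history if and only if the other signals raised so far form a safe set of the network with switches $i,\dots,N$.
\end{quote}
For $i=N+1$, she can visit all raised $z_j$ and some $t_j$ exactly when some $z_j$ is not raised. Let $i\le N$. She has four ways to cross switch $i$: go directly to $\ell_i$, go directly to $r_i$, go through $b_i$ to $\ell_i$, or go through $b_i$ and $c_i$ and let $\Ad$ choose. She loses if she skips a raised signal, since she cannot return to it.

If $c_i$ is raised, she must take the fourth way, so both sides must be safe. If only $b_i$ is raised, she must take the third or the fourth way, and she wins exactly when the left side is safe. If neither is raised, she wins exactly when one of the sides is safe. These are the three cases of the definition, so $(*)$ holds.

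Taking $i=1$ shows that she wins if and only if $S$ is safe. Finally, we split vertices to make the target sets disjoint and to turn the singletons into pairs.
\end{proof}

\subsubsection{Widening a Clause}

Let $d,p,q$ be distinct signals of a network $\net$. Putting a \emph{block on $(d,p,q)$} in front of $\net$ means adding four switches, listed here from front to back. The bias and the control of $D$ are never used.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|cc|cc}
switch & bias & control & $L$ & $R$\\
\hline
$D$ & -- & -- & $\{c_1\}$ & $\{c_2\}$\\
$M_0$ & $b_0$ & $c_0$ & $\{p\}$ & $\{q\}$\\
$M_1$ & $b_1$ & $c_1$ & $\{d\}$ & $\{p\}$\\
$M_2$ & $b_2$ & $c_2$ & $\{d\}$ & $\{q\}$
\end{tabular}
\end{center}
Thus $\Ev$ begins by giving $\Ad$ control of $M_1$ or of $M_2$.

\begin{lem}\label{lem:block}
Let $S$ be a set of signals of $\net$. In the following implications, the hypothesis refers to $\net$ and the conclusion to $\net$ with the block in front.
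\begin{enumerate}
\item[(a)] If $S\cup\{d,p,q\}$ is unsafe, then $S\cup\{c_0,b_1,b_2\}$ and $S\cup\{b_0,b_1,c_2\}$ are unsafe.
\item[(b)] If $S\cup\{p\}$ is unsafe, then $S\cup\{b_0\}$ is unsafe.
\item[(c)] If $S\cup\{d,p\}$ is safe, then $S\cup\{b_0,b_1,b_2\}$ is safe.
\item[(d)] If $S\cup\{d,q\}$ is safe, then $S\cup\{b_1,b_2,c_2\}$ is safe.
\item[(e)] If $S\cup\{d,p\}$, $S\cup\{d,q\}$ and $S\cup\{p,q\}$ are safe, then $S\cup\{b_0,c_0,b_1\}$ and $S\cup\{b_0,c_0,b_2,c_2\}$ are safe.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $c_0,b_1,b_2$ are raised. If $\Ev$ gives $\Ad$ control of $M_1$, he raises $q$ at $M_0$ and $p$ at $M_1$, and the bias of $M_2$ raises $d$. If she gives him $M_2$, he raises $p$ at $M_0$ and $q$ at $M_2$, and the bias of $M_1$ raises $d$.

Now suppose that $b_0,b_1,c_2$ are raised. Then $M_0$ raises $p$. The switch $M_1$ raises $d$, either through its bias or by the choice of $\Ad$. He raises $q$ at $M_2$.

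(b) The bias of $M_0$ raises $p$.

(c) $\Ev$ gives $\Ad$ control of $M_1$. Then $M_0$ raises $p$, $M_1$ raises $d$ or $p$, and $M_2$ raises $d$. So $q$ is not raised by the block.

(d) $\Ev$ gives $\Ad$ control of $M_2$ and raises $q$ at $M_0$. Then $M_1$ raises $d$, and $M_2$ raises $d$ or $q$. So $p$ is not raised by the block.

(e) It suffices to ensure that the block raises at most two of $d,p,q$. Suppose that $b_0,c_0,b_1$ are raised. $\Ev$ gives $\Ad$ control of $M_1$, which leaves the choice at $M_2$ to her. If he raises $q$ at $M_0$, she raises $q$ at $M_2$, and $M_1$ contributes only one further signal. If he raises $p$ at $M_0$, she raises $d$ at $M_2$, and no switch raises $q$.

Suppose that $b_0,c_0,b_2,c_2$ are raised. She gives him $M_2$, which leaves the choice at $M_1$ to her. If he raises $p$ at $M_0$, she raises $p$ at $M_1$, and $M_2$ contributes only one further signal. If he raises $q$ at $M_0$, she raises $d$ at $M_1$, and no switch raises $p$.
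\end{proof}

We now use two blocks. The first turns one unsafe triple into two that overlap. The second makes them disjoint. A last switch forces $\Ev$ to raise one signal of one of these triples, and the remaining four signals then form a clause.

\begin{lem}\label{lem:widen}
If a network has a clause of size $m\ge3$, then nine switches can be put in front of it so that the resulting network has a clause of size $m+1$.
\end{lem}

\begin{proof}
Write the clause as $\{d,p,q\}\cup Q$ with $|Q|=m-3$. Until the last paragraph of the proof, all signals of $Q$ are raised, and we omit them from the notation.

Put a block on $(d,p,q)$ in front of the network. By Lemma~\ref{lem:block}(a), the sets
\[
U_1=\{c_0,b_1,b_2\},\qquad U_2=\{b_0,b_1,c_2\}
\]
are unsafe in the resulting network. By (c), (d) and (e), the sets
\[
A_1=\{b_0,b_1,b_2\},\quad A_2=\{b_1,b_2,c_2\},\quad A_3=\{b_0,c_0,b_1\},\quad A_4=\{b_0,c_0,b_2,c_2\}
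\]
are safe in it.

In front of this network put a second block, on $(b_2,b_1,c_0)$, and mark its signals with primes. When we apply Lemma~\ref{lem:block} to it, $b_2$ plays the role of $d$, $b_1$ that of $p$, and $c_0$ that of $q$. In front of both blocks put a switch with $L=\{c_2\}$ and $R=\{c_0'\}$, whose direction $\Ev$ chooses. Let
\[
Y=\{b_0,\ b_0',\ b_1',\ b_2'\}.
\]

The set $Y$ is unsafe. If $\Ev$ goes left, then $b_0,c_2,b_0'$ are raised. This is unsafe by (b) with $S=\{b_0,c_2\}$, because $S\cup\{b_1\}=U_2$. If she goes right, then $c_0',b_1',b_2'$ are raised. This is unsafe by (a) with $S=\emptyset$, because $\{b_2,b_1,c_0\}=U_1$.

Removing any one signal from $Y$ leaves a safe set:
\begin{itemize}
\item[--] Without $b_0$, she goes left and obtains $\{c_2,b_0',b_1',b_2'\}$. This is safe by (c) with $S=\{c_2\}$, because $S\cup\{b_2,b_1\}=A_2$.
\item[--] Without $b_0'$, she goes left and obtains $\{b_0,c_2,b_1',b_2'\}$. This is safe by (d) with $S=\{b_0,c_2\}$, because $S\cup\{b_2,c_0\}=A_4$.
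\item[--] Without $b_2'$ or without $b_1'$, she goes right and obtains $\{b_0,b_0',c_0',b_1'\}$ or $\{b_0,b_0',c_0',b_2'\}$. Both are safe by (e) with $S=\{b_0\}$, because
\[
S\cup\{b_2,b_1\}=A_1,\qquad S\cup\{b_2,c_0\}\subseteq A_4,\qquad S\cup\{b_1,c_0\}=A_3.
\]
\end{itemize}

Finally, suppose that we remove a signal of $Q$ from $Y\cup Q$. The nine new switches raise no signal of the original network except $d,p,q$. However they are played, they leave a proper subset of the original clause, which is safe. Hence $Y\cup Q$ is a clause, and its size is $m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The upper bound is in Fact~\ref{fact:known}. For the lower bound, consider a formula
\[
\varphi=Q_1x_1\cdots Q_nx_n.\ \tau_1\vee\dots\vee\tau_m,
\]
where each $Q_i$ is a quantifier and each $\tau_j$ is a conjunction of literals. Deciding whether $\varphi$ is true is \PSPACE-complete, as it is the complement of the same problem for conjunctive normal form~\cite{SM73}. We may assume $m\ge3$.

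The empty network has a clause of size three. By Lemma~\ref{lem:widen}, there is a network with $9(m-3)$ switches and a clause $\{y_1,\dots,y_m\}$. In front of it we put one switch for each variable, so that they are processed in the order $x_1,\dots,x_n$. Going left stands for true and going right for false. The switch of $x_i$ has
\[
L=\{y_j\mid \neg x_i\text{ occurs in }\tau_j\},\qquad R=\{y_j\mid x_i\text{ occurs in }\tau_j\}.
\]
Let $S$ consist of the controls of the switches of the universal variables.

Starting from $S$, $\Ad$ chooses the universal variables and $\Ev$ the existential ones. After these $n$ switches, $y_j$ is raised exactly when $\tau_j$ is false, and no other signal of the remaining network is raised. This set is safe exactly when some $\tau_j$ is true. So $S$ is safe if and only if $\varphi$ is true, and Lemma~\ref{lem:arena} gives the required game. Its size is linear in the length of $\varphi$.
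\end{proof}

\subsection{Tractable Target Families}

Both of our algorithms compute further sets that $\Ev$ is obliged to visit. For a non-empty family $\Y$ of subsets of $V$, let
\[
\first(\Y)=\Bigl(\bigcup_{Y\in\Y}Y\Bigr)\cap\bigcap_{Y\in\Y}\Attr(Y).
\]
If $\Ev$ must visit every member of $\Y$, then the first vertex of $\bigcup\Y$ that she visits must lie in $\first(\Y)$.

A \emph{derivation} is a sequence $Z_1,\dots,Z_m$ of subsets of $V$ in which each $Z_i$ either is a target set, or contains $\first(\Y)$ for some non-empty $\Y\subseteq\{Z_1,\dots,Z_{i-1}\}$. In the second case, we fix such a $\Y$ and call its members the \emph{premises} of $Z_i$.

\begin{lem}\label{lem:sound}
Let $Z_1,\dots,Z_m$ be a derivation. If $s\notin\Attr(Z_i)$ for some $i$, then $\Ad$ wins from $s$, and he only needs to remember an index in $\{1,\dots,m\}$.
\end{lem}

\begin{proof}
Let $I_i$ consist of $i$ and all indices reached from $i$ by repeatedly passing to premises, and let $H_i=\bigcup_{j\in I_i}Z_j$. Each $H_i$ contains a target set, and $j\in I_i$ implies $j\le i$ and $H_j\subseteq H_i$.

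For $u\notin\Attr(Z_i)$, let $j=j(i,u)$ be the least index in $I_i$ with $u\notin\Attr(Z_j)$. We claim that $u\notin H_j$. Suppose otherwise. Since $u\notin Z_j$, there is $l\in I_j$ such that $u$ lies in a premise of $Z_l$ but not in $Z_l$. By the definition of $\first$, some premise $Z_{l'}$ of $Z_l$ has $u\notin\Attr(Z_{l'})$. But $l'\in I_i$ and $l'<l\le j$, which contradicts the choice of $j$.

$\Ad$ starts with the index $j(i,s)$. While he holds an index $i$, he keeps the token outside $\Attr(Z_i)$, and when it moves to $u$ he replaces $i$ by $j(i,u)$. By the claim, the history so far never meets $H_i$ for his current index $i$. The index never increases, so it stabilises at some $i$. The whole play then misses $H_i$, and so it misses a target set.
\end{proof}

A derivation is \emph{complete} if $\Ev$ wins from every vertex of $\bigcap_i\Attr(Z_i)$. By Lemma~\ref{lem:sound}, this intersection is then exactly her winning region. So it suffices to compute a complete derivation in polynomial time.

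\subsubsection{Target Sets of Size at Most Two}

\begin{prop}\label{prop:pairs}
If all target sets have size at most two, then a complete derivation can be computed in polynomial time.
\end{prop}

\begin{proof}
Start with the family $\D$ of target sets. As long as possible, add to $\D$ a new set of the form $\first(\{Y,Y'\})$ that has $Y,Y'\in\D$ and size at most two. There are $O(|V|^2)$ such sets, so this takes polynomial time.

At the end, for all $Y,Y'\in\D$, the set
\[
\first(\{Y,Y'\})=(Y\cap\Attr(Y'))\cup(Y'\cap\Attr(Y))
\]
contains a member of $\D$. Indeed, if it has at most two elements then it is in $\D$, and otherwise it contains $Y$ or $Y'$.

Let the play start in $\bigcap_{Z\in\D}\Attr(Z)$. $\Ev$ plays in phases. At the start of each phase, the token lies in $\Attr(Z)$ for every $Z$ in the family $\D'$ of members of $\D$ not yet visited. If $\D'$ is empty, she has won. Otherwise she picks $Z^*\in\D'$ with the smallest attractor.

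Let $Z\in\D'$. The set $\first(\{Z^*,Z\})$ contains some $Z'\in\D$, and $Z'\in\D'$ because $Z'\subseteq Z^*\cup Z$. We have $\Attr(Z')\subseteq\Attr(Z^*)\cap\Attr(Z)$, so by minimality $\Attr(Z^*)=\Attr(Z')\subseteq\Attr(Z)$. Therefore she can force the token into $Z^*$, and it is then still in $\Attr(Z)$ for every $Z\in\D'$. This ends the phase. Each phase makes $\D'$ smaller, so she wins.
\end{proof}

\subsubsection{Thin Target Families}

A target family is \emph{$k$-thin} if there are a set $B$ of at most $k$ vertices and at most $k$ \emph{exceptional} members such that every other member has at most one vertex outside $B$. Taking $B=\emptyset$ gives the families with at most $k$ non-singleton members considered in~\cite{BHP25,BFH26}. For fixed $k$, a suitable $B$ and the exceptional members can be found by exhaustive search in polynomial time.

For a family $\Y$ and $U\subseteq V$, let $\Y[U]$ consist of the members of $\Y$ that are contained in $U$. Let $W(U)$ be the winning region of $\Ev$ for the target family $\F[U]$. One should think of $U$ as the set of vertices that have not been visited yet. Note that $\Attr(W(U))=W(U)$, and that $u\in W(U)$ if and only if $u\in W(U\setminus\{u\})$. We call $U$ \emph{critical} if, for some vertex $v$, it is an inclusion-minimal set with $v\notin W(U)$. A critical set contains a target set.

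Let $\F$ be $k$-thin. A \emph{key} is the union of a subset of $B$, some exceptional members, and at most $2^k$ further vertices. There are at most $4^k(|V|+1)^{2^k}$ keys.

\begin{lem}\label{lem:keys}
For every critical set $U$ there is a key $X$ with $U\cap W(U)\subseteq X\subseteq U$.
\end{lem}

\begin{proof}
Let $E$ be the union of $B\cap U$ and the exceptional members contained in $U$, and let $Y=(U\cap W(U))\setminus E$. Then $Y$ is disjoint from $B$. We show that for every $x\in Y$ there is $J\subseteq B$ such that $x$ is the only vertex of $Y$ for which $J\cup\{x\}$ is a target set. It follows that $|Y|\le2^k$, so $X=E\cup Y$ is the required key.

Suppose that some $x\in Y$ has no such $J$. Let $v$ witness that $U$ is critical, and fix a strategy of $\Ad$ that wins from $v$ for $\F[U]$. Consider a play consistent with it. It never visits $W(U)$, so it misses $Y$. It also misses some $F\in\F[U]$.

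If $x\notin F$, then $F\in\F[U\setminus\{x\}]$. If $x\in F$, then $F$ is not exceptional, since $x\notin E$. So $F=J\cup\{x\}$ with $J\subseteq B$. By assumption, $J\cup\{x'\}$ is a target set for some other $x'\in Y$. It lies in $U\setminus\{x\}$, and the play misses it. In both cases the play misses a member of $\F[U\setminus\{x\}]$. Hence $v\notin W(U\setminus\{x\})$, which contradicts the minimality of $U$.
\end{proof}

\begin{prop}\label{prop:thin}
For each fixed $k$, a complete derivation for a $k$-thin target family can be computed in polynomial time.
\end{prop}

\begin{proof}
We maintain a derivation $\D$, which initially lists the target sets. For $U\subseteq V$, put
\[
A(U)=\bigcap_{Z\in\D[U]}\Attr(Z),
\]
where an empty intersection is $V$. The set $A(U)$ can only shrink when $U$ or $\D$ grows.

For a key $X$, call $U$ \emph{$X$-stable} if $U\cap A(U)\subseteq X$. The set $X$ is $X$-stable, and a union of $X$-stable sets is $X$-stable. So there is a greatest $X$-stable set $U_X$, and it contains $X$. To compute it, start from $U=V$ and repeatedly remove a vertex of $(U\cap A(U))\setminus X$. This never removes a vertex of $U_X$, because $U_X\subseteq U$ implies $A(U)\subseteq A(U_X)$.

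If $\D[U_X]$ is non-empty, we add the set
\[
Z_X=U_X\cap A(U_X)=X\cap A(U_X)
\]
to $\D$, unless it is already there. It contains $\first(\D[U_X])$, so $\D$ remains a derivation. We repeat this for all keys until nothing changes. As $\D$ grows, $U_X$ can only grow and $Z_X$ can only shrink. Each key therefore contributes at most $|V|+1$ sets, and the algorithm runs in polynomial time.

We claim that in the end, for every critical $U$, some member of $\D$ is contained in $U\cap W(U)$. We use induction on $|U|$. Let $u\in U\setminus W(U)$. Then $u\notin W(U\setminus\{u\})$, so there is a critical $U'\subseteq U\setminus\{u\}$ with $u\notin W(U')$. By induction, some $Z\in\D$ is contained in $U'\cap W(U')$. Then $Z\in\D[U]$ and $\Attr(Z)\subseteq W(U')$, so $u\notin A(U)$. This proves
\[
U\cap A(U)\subseteq U\cap W(U).
\]
Let $X$ be the key given by Lemma~\ref{lem:keys}. Then $U$ is $X$-stable, so $U\subseteq U_X$. Since $U$ contains a target set, $\D[U_X]$ is non-empty and $Z_X\in\D$. Moreover,
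\[
Z_X=X\cap A(U_X)\subseteq U\cap A(U)\subseteq U\cap W(U),
\]
which proves the claim.

Now suppose that $\Ev$ does not win from $v$, that is, $v\notin W(V)$. Then $v\notin W(U)$ for some critical $U$. By the claim, some $Z\in\D$ has $\Attr(Z)\subseteq W(U)$, so $v\notin\Attr(Z)$. Hence $\D$ is complete.
\end{proof}

\subsection{The Dichotomy}

\begin{lem}\label{lem:structure}
Let $\C$ be downward closed, let $\F\in\C$, and let $r\ge1$.
\begin{enumerate}
\item If $\Tn{r}\notin\C$, then all members of $\F$ have size at most two, or $\F$ is $(2r+1)$-thin.
\item If $\Pn{r}\notin\C$, then $\F$ is $2r$-thin.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that some member has size at least three. Declare it exceptional and let $B$ consist of three of its vertices. While some non-exceptional member has two vertices outside $B$, declare it exceptional and add two such vertices to $B$. If this happened $r$ times, we could obtain $\Tn{r}$ from $\F$ by deleting and shrinking members. So the process stops with at most $r$ exceptional members and $|B|\le2r+1$.

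(2) Use the same process, starting with $B=\emptyset$ and no exceptional member.
\end{proof}

\begin{thm}\label{thm:dichotomy}
Let $\C$ be a downward closed class. If $\C$ contains every $\Tn{n}$, then $\genreach(\C)$ is \PSPACE-complete. Otherwise it is in \PTIME.
\end{thm}

\begin{proof}
The first case is Theorem~\ref{thm:hard}. In the second case, Lemma~\ref{lem:structure}(1) shows that Proposition~\ref{prop:pairs} or Proposition~\ref{prop:thin} applies to each $\F\in\C$, with $k$ depending only on $\C$. We compute a complete derivation and check whether $s$ lies in the attractors of all its members.
\end{proof}

\section{Memory Requirements}

A strategy has \emph{$m$ memory states} if it can be implemented by an automaton with $m$ states that reads the edges of the play, with each move depending only on the current vertex and the current state. For $\Ad$, the dichotomy also governs the size of winning strategies.

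\begin{thm}\label{thm:memory}
Let $\C$ be a downward closed class.
\begin{enumerate}
\item If $\C$ contains every $\Tn{n}$, then for every $n\ge2$ there is a game of size $O(n)$, with target family in $\C$, that $\Ad$ wins but only with at least $2^n$ memory states.
\item Otherwise, whenever $\Ad$ wins a game with target family in $\C$, he wins it with a number of memory states polynomial in the size of the game.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Apply the reduction of Theorem~\ref{thm:hard} to the false formula
\[
\exists x_1\cdots\exists x_n\,\forall u_1\cdots\forall u_n.\ \bigvee_{i=1}^n\bigl((x_i\wedge\neg u_i)\vee(\neg x_i\wedge u_i)\bigr).
\]
The game has size $O(n)$, and $\Ad$ wins it. Fix a strategy for him with fewer than $2^n$ states. $\Ev$ can realise any assignment of $x_1,\dots,x_n$ by moving directly left or right in the first $n$ switches. Two different assignments $\alpha$ and $\alpha'$ lead to the same memory state at the entry of switch $n+1$.

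After either of them, let $\Ev$ pass through the bias and the control of each of the next $n$ switches. $\Ad$ chooses the same assignment $\beta$ of $u_1,\dots,u_n$ in both cases. One of $\alpha,\alpha'$ differs from $\beta$, and in that case a term of the formula is true. The raised signals then form a safe set, and $\Ev$ wins by statement $(*)$ in the proof of Lemma~\ref{lem:arena}. So the strategy is not winning.

(2) The proof of Theorem~\ref{thm:dichotomy} gives a complete derivation of polynomial length. Apply Lemma~\ref{lem:sound}.
\end{proof}

\section{Maximum Generalised Reachability}

We now turn to the two optimisation problems. The main additional step is an upper bound for thin families.

\begin{lem}\label{lem:conp}
For each fixed $k$, $\maxgr$ is in \coNP{} for $k$-thin target families.
\end{lem}

\begin{proof}
Let $\F$ have $n$ members. We first express the number of visited members through a bounded number of counters. Give each vertex $v$ a vector $c(v)$ of natural numbers with the following coordinates:
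\begin{itemize}
\item[--] for each exceptional member $F$, the value $1$ if $v\in F$, and $0$ otherwise;
\item[--] for each $b\in B$, the value $1$ if $v=b$, and $0$ otherwise;
\item[--] for each $J\subseteq B$, the number of non-exceptional members equal to $J\cup\{v\}$ if $v\notin B$, and $0$ if $v\in B$.
\end{itemize}
Put $c(O)=\sum_{v\in O}c(v)$ for $O\subseteq V$. Let $n_J$ be the number of non-exceptional members whose intersection with $B$ is $J$. Then $O$ meets exactly $g(c(O))$ members of $\F$, where
\[
g(a)=|\{F\text{ exceptional}\mid a_F>0\}|+\sum_{J\subseteq B}
\begin{cases}
n_J&\text{if }a_b>0\text{ for some }b\in J,\\
\min(a_J,n_J)&\text{otherwise.}
\end{cases}
\]
The function $g$ is monotone, and it does not change when coordinates are capped at $n$. We write $a\oplus C$ for $a+c(C)$ capped at $n$.

A \emph{position} is a pair $(v,a)$ of a vertex and a vector with entries at most $n$. There are polynomially many positions. A \emph{certificate} is a set $\mathcal P$ of positions containing $(s,0)$, together with a set $C\ni v$ of vertices for each $(v,a)\in\mathcal P$, such that the following holds. Call $u$ \emph{allowed} if $u\in C$ or $(u,a\oplus C)\in\mathcal P$. Then $g(a\oplus C)<\theta$, all successors of the vertices of $\Ev$ in $C$ are allowed, and each vertex of $\Ad$ in $C$ has an allowed successor. A certificate can be checked in polynomial time. We show that one exists exactly when $\Ad$ can keep the number of visited members below $\theta$.

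Given a certificate, $\Ad$ starts with the position $(s,0)$ and always moves to allowed vertices. When the token leaves the current set $C$ for a vertex $u$, he passes to the position $(u,a\oplus C)$. At all times, $a\oplus C$ bounds the capped vector of the set of visited vertices from above. So fewer than $\theta$ members are visited.

Conversely, call $(v,a)$ \emph{good} if $\Ad$ can ensure from $v$ that $g(a+c(O))<\theta$, where $O$ is the set of vertices of the play. Assume that $(s,0)$ is good, and let $\mathcal P$ be the set of good positions. Fix $(v,a)\in\mathcal P$. We must find its set $C$.

Call a pair $(u,O)$ with $u\in O$ \emph{winning} if $\Ad$ can ensure from $u$ that $g(a+c(O\cup O'))<\theta$, where $O'$ is the set of vertices of the play. Call it \emph{maximal} if in addition no pair with the same $u$ and a strictly larger set is winning. We build a graph on the maximal pairs. Given $(u,O)$, take all successors $u'$ of $u$ if $u$ belongs to $\Ev$. If $u$ belongs to $\Ad$, take one successor $u'$ for which $(u',O\cup\{u'\})$ is winning. For each such $u'$, add an edge to a maximal pair $(u',O')$ with $O'\supseteq O\cup\{u'\}$. The second components grow along every path of this graph. By maximality, a path cannot contain two different pairs with the same first component.

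Since $(v,\{v\})$ is winning, there is a maximal pair $(v,O_0)$. Let $\Gamma$ be its strongly connected component, and let $C$ be the set of first components of pairs in $\Gamma$. All these pairs have second component $O_0$. So $C\subseteq O_0$, and $g(a\oplus C)<\theta$.

It remains to show that $(u,a\oplus C)$ is good whenever an edge leads from $\Gamma$ to a pair $(u,O)\notin\Gamma$. No pair reachable from $(u,O)$ has its first component $w$ in $C$. Otherwise it would be reachable from $(w,O_0)$, hence equal to it, and $(u,O)$ would lie in $\Gamma$. Let $\Ad$ follow the graph from $(u,O)$, and let $O'$ be the set of vertices of a resulting play. Then $O'$ is disjoint from $C$, and $C\cup O'$ is contained in the second component of a winning pair. Therefore
\[
g(a+c(C)+c(O'))=g(a+c(C\cup O'))<\theta,
\]
as required.
\end{proof}

\begin{thm}\label{thm:max}
Let $\C$ be a downward closed class.
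\begin{enumerate}
\item If $\C$ contains every $\Pn{n}$, then $\maxgr(\C)$ is \PSPACE-complete, even when $\theta=|\F|-1$.
\item If $\C$ contains every $\Sn{n}$ but not every $\Pn{n}$, then $\maxgr(\C)$ is \coNP-complete.
\item Otherwise $\maxgr(\C)$ is in \PTIME.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take a game from Theorem~\ref{thm:hard}, with $n$ pairs and the triple $\{t_1,t_2,t_3\}$. List every pair twice, and replace the triple by the two sets $\{t_1,t_2\}$ and $\{t_3\}$. A play misses at most one member of the new list exactly when it visits all the pairs and the triple. Splitting vertices turns the list into $\Pn{2n+2}$. The upper bound is in Fact~\ref{fact:known}.

(2) Hardness follows from Fact~\ref{fact:known}. Membership follows from Lemmas~\ref{lem:structure}(2) and~\ref{lem:conp}.

(3) Let $\Sn{r}\notin\C$ and $\F\in\C$. Greedily choose distinct vertices from distinct members of $\F$. This stops after fewer than $r$ steps, and every unused member consists of chosen vertices. So $\F$ has at most $r+2^r$ different members. Recording which of them have been visited gives a reachability game of linear size.
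\end{proof}

\begin{thm}\label{thm:promise}
Let $\C$ be a downward closed class. If $\C$ contains every $\Tn{n}$, then $\maxgrp(\C)$ is \PSPACE-complete. Otherwise it is in \NP. In the latter case it is \NP-complete if $\C$ contains every $\Pn{n}$, and it is in \PTIME{} if $\C$ omits some $\Sn{n}$.
\end{thm}

\begin{proof}
The first statement follows from Theorem~\ref{thm:hard} with $\theta=|\F|$, together with Fact~\ref{fact:known}. If $\C$ omits some $\Tn{n}$, we guess the promised members. They form a family in $\C$, so Theorem~\ref{thm:dichotomy} checks the guess in polynomial time. \NP-hardness for the families $\Pn{n}$ follows from Fact~\ref{fact:known} by splitting vertices. If $\C$ omits some $\Sn{n}$, then $\F$ has a bounded number of different members, as in the previous proof, and we can try every choice among them.
\end{proof}

\section{Discussion}

We have classified generalised reachability games, and their maximisation variant, for all downward closed classes of target families. For the basic problem, one triple among many pairs already gives the full complexity of the general case, and it forces exponential memory on $\Ad$. Every class that avoids this pattern can be solved in polynomial time. The lower bound rests on a gadget of constant size that widens a disjunction and uses no target sets other than pairs.

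Three questions remain. The degree of the polynomial in Proposition~\ref{prop:thin} depends on $k$, and we do not know whether $k$-thin games are fixed-parameter tractable. For $\maxgrp$, the third row of Figure~\ref{fig:table} gives only membership in \NP. Finally, our classification uses closure under shrinking individual target sets. Classes that are closed only under deleting target sets may contain further tractable cases.

\end{document}
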